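\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\les}{\lessapprox}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}
\title[The sharp range of dissipation for the Hall-MHD equations]
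{Weak solutions to the Hall-MHD equations with small singular sets in time: the sharp range of dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Hall-MHD equations on $\T^3$ with viscosity $\nu(-\Delta)^\alpha$ and resistivity $\eta(-\Delta)^\alpha$, $\alpha>1/2$, and determine when any two strong solutions can be joined by a weak solution in $C_tL^2_x$. The threshold is $\alpha_c=5/4$ if $\nu=\eta$, and $\alpha_c=7/4$ if $\nu\neq\eta$. Below it, the singular times of the joining solution obey an explicit bound on their Hausdorff dimension, arbitrarily close to $7/8$ for the classical system. At the threshold they can have measure zero, but in general must have Hausdorff dimension one. Above it, joining is in general impossible. For all $\nu,\eta>0$, uniqueness in $C_tL^2_x$ holds if and only if $\alpha>7/4$.
\end{abstract}
\maketitle

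\section{Introduction}
\subsection{Background and Main result}
We study the Hall-MHD system on $\T^3=\mathbb R^3/(2\pi\Z)^3$,
\begin{equation}\label{H}
\begin{cases}
\partial_tu+\nu(-\Delta)^\alpha u+\dv(u\otimes u-B\otimes B)+\nabla\pi=0,\\
\partial_tB+\eta(-\Delta)^\alpha B-\curl(u\times B)+\curl\dv(B\otimes B)=0,\\
\dv u=\dv B=0,
\end{cases}
\end{equation}
with $\nu,\eta>0$ and $\alpha>1/2$. The classical model is $\alpha=1$. Local well-posedness is due to Chae--Degond--Liu \cite{CDL} for $\alpha=1$ and to Chae--Wan--Wu \cite{CWW} for $\alpha>1/2$. Without resistivity the problem is ill-posed \cite{JO}.

For the Navier--Stokes equations, Buckmaster--Vicol \cite{BV} proved non-uniqueness in $C_tL^2_x$, building on the convex integration method of De Lellis--Sz\'ekelyhidi \cite{DS}. Luo--Titi \cite{LT} extended this to every exponent below the value $5/4$ of Lions \cite{Li}. Buckmaster--Colombo--Vicol \cite{BCV} joined any two strong solutions by a weak solution whose singular times have dimension less than one. Arbitrarily small dimension was reached by Cheskidov--Luo \cite{CL}, and for MHD by Li--Zeng--Zhang \cite{LZZ}, in classes where the energy need not be bounded in time.

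Convex integration was applied to the Hall-MHD system by Dai \cite{D}. The work closest to ours is that of Peng--Wang \cite{PW}. For $\nu=\eta=1$ and $1<\alpha<5/4$, they joined any two strong solutions by a weak solution in $C_tH^\beta_x$ whose singular times have dimension less than $1-\beta$, for some small $\beta>0$. Peng--Wang--Zhang \cite{PWZ} later proved non-uniqueness for $2\frac12$-dimensional flows, with viscous exponent below $3/4$ and resistive exponent below $5/4$. Here we find the exact range of $\alpha>1/2$ in which the theorem of \cite{PW} holds, and we make the dimension explicit.

\begin{Definition}[Weak solution]
A weak solution is a pair $z=(u,B)\in C([0,T];L^2)$ of divergence free, mean zero fields that solves \eqref{H} in the sense of distributions. It is strong if it lies in $C([0,T];H^4)$. Its singular set is the smallest closed $\Sigma\subset[0,T]$ such that $z$ is smooth on $((0,T]\setminus\Sigma)\times\T^3$. It joins $z^{(1)}$ to $z^{(2)}$ if $z=z^{(1)}$ on $[0,T/3]$ and $z=z^{(2)}$ on $[2T/3,T]$.
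\end{Definition}

\begin{Theorem}[Main result]\label{main}
Let $\nu,\eta,T>0$ and $\alpha>1/2$. Put $\alpha_c=5/4$ if $\nu=\eta$, and $\alpha_c=7/4$ if $\nu\ne\eta$.
\begin{enumerate}
\item[(i)] Let $\alpha<\alpha_c$ and
\[
\max\Big\{\frac78,\ \frac{2\alpha_c+\alpha}{4\alpha_c-\alpha}\Big\}<d<1.
\]
There is $\beta>0$ such that any two strong solutions are joined by a weak solution in $C([0,T];H^\beta)$ whose singular set has Hausdorff dimension at most $d$ and upper box-counting dimension at most $1-\beta$.
\item[(ii)] Let $\alpha=\alpha_c$. Any two strong solutions are joined by a weak solution whose singular set has Lebesgue measure zero. There are two strong solutions such that every weak solution joining them has a singular set of Hausdorff dimension one, and lies in no space $C([0,T];H^\beta)$, $\beta>0$.
\item[(iii)] Let $\alpha>\alpha_c$. There are two strong solutions that no weak solution joins.
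\end{enumerate}
\end{Theorem}

For $\nu=\eta$, the obstruction above $5/4$ is that the relation $B+\curl u=0$ persists in time. Non-uniqueness survives among the solutions satisfying it.

\begin{Theorem}\label{second}
If $\nu=\eta$ and only strong solutions with $B+\curl u=0$ are considered, Theorem \ref{main} holds with $\alpha_c=7/4$. For all $\nu,\eta>0$ and $\alpha>1/2$, weak solutions of \eqref{H} are determined by their initial data if and only if $\alpha>7/4$.
\end{Theorem}

\begin{Remark}
Joining with singular dimension below one is thus always possible if and only if $\alpha<\alpha_c$. We do not claim that the bound on $d$ in (i) is optimal, and the least possible dimension is left open. Part (ii) does not conflict with the uniqueness theorem of \cite{Li}, which concerns solutions in $L^2_tH^\alpha_x$.
\end{Remark}

\subsection{New ingredients of the proof}
We use the variable $v=u+\curl^{-1}B$, whose curl is the classical ion vorticity \cite{Tu}. Its equation has no Hall term. When $\nu\neq\eta$, that equation can be solved for $B$ as an elliptic problem. We can then keep it exact throughout and use convex integration only for the induction equation. There the stress is cancelled by the Hall term, as in \cite{PW}. This gives the threshold $7/4$.

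The gluing of \cite{I,BCV,PW} is replaced by a feedback that acts on short time intervals, in the spirit of nudging in data assimilation \cite{AOT}. It relies on energy estimates, so it works for all $\alpha>1/2$. It also lets the solution evolve freely for almost a full turnover time.

The building blocks modify the intermittent jets of \cite{BCV}. The impulse of each jet is matched exactly to its momentum flux. A sparse family of jets cancels the stress on average in time by sweeping across the torus, an idea due to Bru\`e--Colombo--Kumar \cite{BCK}; see also \cite{NW}. The temporal oscillation and its corrector follow \cite{CL,CL2}.

At $\alpha=\alpha_c$ jets are no longer available. We use approximate steady states whose energy is spread over many dyadic scales. They are modelled on the logarithmically singular steady states of Ni--Sacks \cite{NS} and Terraneo \cite{Te} for semilinear heat equations. Related work on the Navier--Stokes equations includes \cite{F,CH,2D}.

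\section{Outline of the proof}
We normalize the measure of $\T^3$ and write
\[
\|f\|_r=\|f\|_{L^r},\qquad \|f\|_{H^s}^2=\sum_k\max(1,|k|)^{2s}|\hat f(k)|^2,\qquad \|f\|_\cA=\sum_k|\hat f(k)|.
\]
Bounds on spatial norms are uniform in time. The field $f_{\le K}$ consists of the modes with $|k|_\infty\le K$, and $f_{>K}=f-f_{\le K}$. These projections are uniformly bounded on $L^4$. Let $L=(-\Delta)^\alpha$, and let $\PP$ project onto divergence free fields of mean zero. The inverse divergence $\cR$ of \cite{DS} is a smooth homogeneous multiplier of order $-1$. Its values are symmetric matrices, and $\dv\cR f=f-\int f$.

For smooth $F=\PP F$ put
\[
\|F\|_*=\inf\{\|R\|_1:\ R\text{ smooth and symmetric},\ \PP\dv R=F\}.
\]
Since $\cR$ and $e^{-tL}$ are bounded on $L^1$,
\begin{equation}\label{star}
\|\PP f\|_*\le C\|f\|_1,\qquad\|e^{-tL}F\|_*\le C_\alpha\|F\|_*,\qquad|\hat F(k)|\le|k|\,\|F\|_*.
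\end{equation}
If $F=\PP\dv G$ for an arbitrary matrix field $G$, then for $K\ge2$
\begin{equation}\label{log}
\|F\|_*\le\|\cR F\|_1\le C\big(\|G\|_1\log K+K^{-1}\|F\|_2\big).
\end{equation}
Indeed, each smooth dyadic block of $\cR F$ below frequency $K$ has $L^1$ norm at most $C\|G\|_1$, and the rest is estimated in $L^2$.

\subsection{Inductive estimates and main proposition}
For $z=(u,B)$ let $A=(-\Delta)^{-1}\curl B$ and $v=u+A$. Thus $z=\cJ(v,A):=(v-A,\curl A)$. The residual $F[z]=(F^1,F^2)$ is defined by
\begin{equation}\label{res}
\begin{aligned}
F^1&=\partial_tv+\nu Lu+\eta LA+\PP\dv Q^1(z),&Q^1(z)&=u\otimes u-\cR(u\times B),\\
F^2&=\partial_tA+\eta LA+\PP\dv Q^2(z),&Q^2(z)&=B\otimes B-\cR(u\times B).
\end{aligned}
\end{equation}
Write \eqref{H} as $\partial_tz+\cL z+N(z,z)=0$, with $\cL=\mathrm{diag}(\nu L,\eta L)$ and $N$ symmetric bilinear. The left side equals $\cJ F[z]$. We also have
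\begin{gather}
F^1=\partial_tv+\nu Lv-(\nu-\eta)LA-\PP(u\times\curl v),\label{veq}\\
\|Q(z)-Q(z')\|_1\le C(\|z\|_2+\|z'\|_2)\|z-z'\|_2.\label{Q}
\end{gather}
We treat two settings together.

\smallskip
\emph{Case I.} Here $1/2<\alpha\le\alpha_*:=5/4$. Every smooth $z$ is called admissible, and $\cE(z)=\sup_t(\|u\|_2+\|B\|_2)$.

\emph{Case II.} Here $1\le\alpha\le\alpha_*:=7/4$. A smooth $z$ is admissible if $F^1[z]=0$ and, when $\nu=\eta$, also $v=0$. We put $\cE(z)=\sup_t(\|u\|_4+\|B\|_2)$.
\smallskip

The parameters are chosen in this order: a small $\ep\le1/100$, a large even integer $n\ge40$, and a large $b$. Given an energy bound $E\ge1$, we then take $M$ large and $\la\ge M^b$. Constants $C$ may depend on $\alpha,\nu,\eta,T,E,\ep,n$. We write $X\les Y$ if $X\le(M\log\la)^{C'}Y$ with $C'$ depending only on $\alpha,\ep,n$. We choose $b$ and the lower bound on $M$ so that every such factor below is at most $\la^{\ep^3}$. Set
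\[
K_0=\la^{1+\ep},\qquad \ell=\la^{-\ep^2}.
\]

An \emph{approximate solution of size $M$} is an admissible $z$ on $[T/3,2T/3]$, together with a finite family $\mathscr B$ of compact \emph{bad intervals}, such that:
\begin{itemize}
\item the bad intervals have disjoint interiors and length at least $2/M$;
\item $F[z](t)=0$ unless $t$ lies in a bad interval, at distance at least $1/M$ from its endpoints;
\item $\|z\|_{C^0H^n}+\|F[z]\|_{C^1H^{n/2}}\le M$.
\end{itemize}

When $\alpha<\alpha_*$ we use
\begin{equation}\label{par}
\bar\alpha=\max\{\alpha,\tfrac45\alpha_*\},\quad c=\tfrac43(\alpha_*-\bar\alpha)-\ep,\quad g=\la^{-c},\quad\Theta=\la^{2\bar\alpha}/g.
\end{equation}
Here $g$ is the factor by which the stress will be reduced, and $1/\Theta$ is the turnover time of the jets. As $\ep\to0$,
\[
\frac{2\bar\alpha+c}{2\bar\alpha+2c}\longrightarrow\frac{2\alpha_*+\bar\alpha}{4\alpha_*-\bar\alpha}=\max\Big\{\frac78,\frac{2\alpha_*+\alpha}{4\alpha_*-\alpha}\Big\}.
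\]
Given $d<1$ larger than this limit, we take $\ep$ so small that
\begin{equation}\label{eps}
c\ge20\ep,\qquad d(2\bar\alpha+2c)\ge2\bar\alpha+c+5\ep.
\end{equation}

\begin{Proposition}[Main Iteration Proposition]\label{iter}
Let $\alpha<\alpha_*$. There are an absolute constant $C_0\ge1$ and $C_1=C_1(n,\alpha)\ge1$ with the following property. Let $z_q$ be an approximate solution of sufficiently large size $M_q$, with
\[
\|\cR F[z_q]\|_1\le\delta_q,\qquad\delta_q\ge M_q^{-1},\qquad\cE(z_q)+C_0\delta_q^{1/2}\le E.
\]
Put $\la_{q+1}=M_q^b$, $M_{q+1}=\la_{q+1}^{C_1}$ and $\delta_{q+1}=\la_{q+1}^{-\ep}$. There is an approximate solution $z_{q+1}$ of size $M_{q+1}$, equal to $z_q$ outside $\bigcup\mathscr B_q$, such that $\bigcup\mathscr B_{q+1}\subset\bigcup\mathscr B_q$ and
\begin{equation}\label{ind}
\|\cR F[z_{q+1}]\|_1\le\delta_{q+1},\quad\cE(z_{q+1}-z_q)\le C_0\delta_q^{1/2},\quad\sum_{I\in\mathscr B_{q+1}}|I|^d\le\la_{q+1}^{-\ep^2/2}.
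\end{equation}
\end{Proposition}

\subsection{Gluing stage}
This stage concentrates the residual on a fraction $\varrho$ of the time. It includes $\alpha=\alpha_*$, and allows any parameters with
\begin{equation}\label{gpar}
\la^{-1/2}\le g\le\la^{-20\ep},\qquad\la^2/g\le\Theta\le\la^{7/2},\qquad g\le\varrho\le1/2,
\end{equation}
and $\Theta\ge\la^{5/2}$ in Case II. Put $\theta=\la^{-4\ep}/\Theta$.

\begin{Proposition}\label{glue}
Let $\bar z$ be an approximate solution of size $M$ with $\cE(\bar z)\le E$. Let $p=(p^1,p^2)=\PP p_{\le K_0}$ be smooth, with $p^1=0$ in Case II. Suppose $p$ is supported in the bad intervals, at distance at least $1/(2M)$ from their endpoints. Put $\tilde z=\bar z+\cJ p$, and assume $\|\cJ p\|_2\le E$ and
\begin{gather}
\|p^2\|_{H^{1/2}}\les g,\qquad\la\|\tilde u\|_\cA+\la^2\|\tilde B\|_\cA\les\Theta,\label{hyp1}\\
\|\cJ F[\tilde z]\|_2\les\la^{2\ep}g\Theta.\label{hyp2}
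\end{gather}
Then there is an approximate solution $z^+$ of size $\la^{C_1}$, equal to $\bar z$ outside the old bad intervals. Each new bad interval lies in an old one. Apart from one interval of length at most $6\ell$ in each old one, they have the form $[j\theta,(j+\varrho)\theta]$, $j\in\Z$. Moreover,
\begin{equation}\label{gout}
\|z^+-\tilde z\|_2\le\la^\ep g,\qquad\|F[z^+]\|_*\le C_\alpha\varrho^{-1}\Big(\sup_t\|F[\tilde z]\|_*+\la^\ep g\Big),
\end{equation}
where $C_\alpha$ depends only on $\alpha$. In Case II also $\|u^+-\bar u\|_4\le\la^{-\ep}$.
\end{Proposition}

\subsection{Convex integration stage}
This stage supplies $\tilde z$. The field $\bar z$ in it need not be admissible.

\begin{Proposition}\label{ci}
Let $\alpha<\alpha_*$, and let $g,\Theta$ be given by \eqref{par}. Let $\bar z$ be smooth with $\|\bar z\|_{C^0H^n}\le M$. Let $R=(R^1,R^2)$ be smooth symmetric matrix fields, with $R^1=0$ in Case II, and
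\[
\|R\|_{C^1H^{n/2}}\le CM,\qquad \|R\|_1\le\delta,\qquad M^{-1}\le\delta\le M.
\]
There is a smooth $p=\PP p_{\le K_0}$, supported within $1/(2M)$ of the time support of $R$ and with $p^1=0$ in Case II, such that $\|\cJ p\|_2\le\frac14C_0\delta^{1/2}$. The field $\tilde z=\bar z+\cJ p$ satisfies \eqref{hyp1}, and $S=F[\tilde z]-F[\bar z]+\PP\dv R$ satisfies
\begin{equation}\label{S}
\|S\|_*\les g,\qquad\|\cJ S\|_2\les\la^{2\ep}g\Theta.
\end{equation}
\end{Proposition}

\begin{proof}[Proof of Proposition \ref{iter}]
Let $\la=\la_{q+1}$. Apply Proposition \ref{ci} to $z_q$ and $R=\cR F[z_q]$, so that $F[\tilde z]=S$. Then apply Proposition \ref{glue} with $\varrho=\la^{3\ep}g$, and set $z_{q+1}=z^+$. The conditions on $g,\Theta,\varrho$ follow from \eqref{par} and \eqref{eps}.

We get $\|F[z_{q+1}]\|_*\le C\la^{-2\ep}$, so \eqref{log} with $K=M_{q+1}^2$ gives the first bound in \eqref{ind}. The second follows from the bounds on $\cJ p$, $z^+-\tilde z$ and $u^+-\bar u$. By \eqref{eps},
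\[
\sum_{I\in\mathscr B_{q+1}}|I|^d\le T\theta^{-1}(\varrho\theta)^d+TM_q(6\ell)^d\le T\la^{-\ep}+6TM_q\la^{-d\ep^2}\le\la^{-\ep^2/2}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{main}(i)}\label{start}
We prove the corresponding part of Theorem \ref{second} as well. Use Case II if $\alpha\ge1$ and either $\nu\neq\eta$ or we are in the setting of Theorem \ref{second}. Otherwise use Case I. For $\alpha<1$ the lower bound on $d$ is $7/8$ for both values of $\alpha_c$.

Strong solutions are smooth for $t>0$ by Lemma \ref{local}. Let $z_0=\chi z^{(1)}+(1-\chi)z^{(2)}$, where the smooth function $\chi(t)$ passes from $1$ to $0$ in $[2T/5,3T/5]$. This field is admissible, except in Case II with $\nu\ne\eta$, where we correct it by Lemma \ref{ell}. Set
\[
\mathscr B_0=\{[T/3,2T/3]\},\quad\delta_0=1+\sup_t\|\cR F[z_0]\|_1,\quad E=\cE(z_0)+2C_0\delta_0^{1/2}.
\]
For large $M_0$ we have $\sum_{q\ge1}\delta_q^{1/2}\le1$, so Proposition \ref{iter} can be iterated. Extend each $z_q$ by $z^{(1)}$ and $z^{(2)}$.

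Let $\beta=\ep^2/(2bC_1^2)$. Then $M_{q+1}^\beta=\la_q^{\ep^2/2}$ for $q\ge1$, and interpolation gives
\[
\|z_{q+1}-z_q\|_{H^\beta}\le C\delta_q^{(1-\beta)/2}M_{q+1}^\beta\le C\la_q^{-\ep/4}.
\]
Thus $z_q$ converges in $C([0,T];H^\beta)$. The limit is a weak solution, since $\|F[z_q]\|_*\to0$. It equals $z_q$ outside $\bigcup\mathscr B_q$, so this set contains $\Sigma$ for every $q$. By \eqref{ind}, $\mathcal H^d(\Sigma)=0$.

For $M_{q+1}^{-1}\le r\le M_q^{-1}$, the $r$-neighborhood of $\Sigma$ has measure at most $2\sum_{\mathscr B_q}|I|\le2M_{q+1}^{-\beta}\le2r^\beta$. This bounds the upper box-counting dimension by $1-\beta$.\qed

\section{Gluing step}
\subsection{Local in time estimates}
The energy identity reads $\langle N(z,z),z\rangle=0$. Polarization and integration by parts give
\begin{equation}\label{tri}
2|\langle N(z,w),w\rangle|=|\langle N(w,w),z\rangle|\le C(\|\nabla u\|_\cA+\|\nabla^2B\|_\cA)\|w\|_2^2.
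\end{equation}
The next lemma is a form of the estimate in \cite{CWW}.

\begin{Lemma}\label{local}
If $\partial_tz+\cL z+N(z,z)=f$ and $s\ge3$, then
\[
\frac d{dt}\|z\|_{H^s}^2+\min(\nu,\eta)\|z\|_{H^{s+\alpha}}^2\le C(1+\|\nabla z\|_\cA)^{C_s}\|z\|_2^2+2\|f\|_{H^s}\|z\|_{H^s},
\]
where $C_s$ depends only on $s,\alpha$. Suppose $f$ is a smooth field plus a smooth function of time times a bounded multiplier of $z$. Then smooth data have a unique smooth solution, which continues while $\|\nabla z\|_\cA$ is bounded. Strong solutions of \eqref{H} are smooth for $t>0$.
\end{Lemma}
\begin{proof}
Let $J=\curl B$ and $D=|\nabla|$. The Hall term contributes
\[
\langle D^s(J\times B)-D^sJ\times B,D^sJ\rangle.
\]
On frequencies $j+l=k$, with $j$ the frequency of $B$, its symbol is at most
\[
\big||k|^s-|l|^s\big|\,|l|\,|k|^{s+1}\le C\min(|j|,|l|,|k|)\max(|j|,|l|,|k|)^{2s+1}.
\]
The other terms have symbols at most $C|k|^{2s+1}$. The two largest frequencies are comparable, so Young's inequality bounds all the terms by $C\|\nabla z\|_\cA\|z\|_{H^{s+1/2}}^2$. As $\alpha>1/2$, interpolation between $L^2$ and $H^{s+\alpha}$ proves the estimate. Existence, continuation and smoothing follow by Galerkin approximation. Uniqueness follows from \eqref{tri}.
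\end{proof}

\subsection{Stability estimates}
This subsection concerns Case II.

\begin{Lemma}\label{ell}
Let $\nu\ne\eta$. For every smooth $z$ there is a unique smooth $a=\PP a$ with $F^1[z+\cJ(0,a)]=0$. It vanishes at every time at which $F^1[z]$ does. On any time interval, for integers $j\ge0$ and $s\ge2$,
\[
\|a\|_{C^jH^{s+2}}\le C(1+\|v\|_{C^jH^{s+1}})^{C_{j,s}}\|F^1[z]\|_{C^jH^s}.
\]
\end{Lemma}
\begin{proof}
By \eqref{veq} we must solve
\[
(\nu-\eta)La-\PP(a\times\curl v)=F^1[z].
\]
The second term is skew-symmetric in $a$. The Lax--Milgram lemma gives a unique solution, with $\|a\|_{H^\alpha}\le C\|F^1\|_2$. The equation yields
\[
\|a\|_{H^{r+2}}\le C\|F^1\|_{H^r}+C\|v\|_{H^{s+1}}\|a\|_{H^r},\qquad0\le r\le s.
\]
Iterate this, and apply the same argument to the equation differentiated in time.
\end{proof}

Now let $\bar z$ be an approximate solution of size $M$ with $\cE(\bar z)\le E$, and let $I=[t_0,t_1]$ be one of its bad intervals.

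\begin{Lemma}\label{stab}
Let $A'=\PP A'$ be smooth on $[t_0,t_2]\subset I$, with
\[
\|A'\|_{H^1}\le2E,\qquad\kappa:=\sup_t\|A'\|_{H^{1/2}}\le\la^{-10\ep}.
\]
There is a unique smooth $v'$ on $[t_0,t_2]$ with $v'(t_0)=0$ and $F^1[\bar z+\cJ(v',A')]=0$. It is zero if $\nu=\eta$, and in general
\[
\|v'\|_2\les\kappa,\quad\|v'\|_4+\|A'\|_4\les\kappa^{1/4},\quad\|v'\|_{H^n}\les\Big(1+\sup_t\|A'\|_{H^{n+1}}\Big)^{9n}.
\]
If $A'=0$ on $[t-\ell,t]\subset[t_0,t_2]$, then $\|v'(t)\|_{H^8}\les\ell^{-4}\kappa$.
\end{Lemma}
\begin{proof}
With $u'=v'-A'$ and $B'=\curl A'$, we must solve the semilinear equation
\begin{align*}
\partial_tv'+\nu Lv'={}&(\nu-\eta)LA'-\PP\dv(u'\otimes u'+u'\otimes\bar u+\bar u\otimes u')\\
&+\PP\big(u'\times(\bar B+B')+\bar u\times B'\big).
\end{align*}
It has a unique local smooth solution. If $\nu=\eta$, then $\bar v=0$, and $v'=0$ is that solution by \eqref{veq}.

Let $r\in\{2,4\}$. The smoothing estimates for $e^{-tL}$ give
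\begin{align*}
\|e^{-tL}\PP\dv(f\otimes h)\|_r&\le Ct^{-7/(8\alpha)}\|f\|_r\|h\|_4,\\
\|e^{-tL}\PP(f\times h)\|_r&\le Ct^{-3/(4\alpha)}\|f\|_r\|h\|_2,\\
\|e^{-tL}LA'\|_r&\le Ct^{-1+1/(16\alpha)}\|A'\|_{W^{1/8,r}}.
\end{align*}
Also $\bar u\times B'=\dv G+f$ with $|G|+|f|\le CM|A'|$. Hence, while $\|v'\|_4\le1$,
\[
\|v'(t)\|_r\le C\int_{t_0}^t(t-t')^{-7/8}\|v'(t')\|_r\,dt'+CM\sup\|A'\|_{W^{1/8,r}},
\]
with $C$ independent of $M$. Moreover $\|A'\|_{W^{1/8,4}}\le C\|A'\|_{H^{7/8}}\le C\kappa^{1/4}$. The singular Gronwall lemma and continuity give the $L^2$ and $L^4$ bounds.

Let $0\le s\le n-1/8$, $t'<t$ and $Y=\sup_{[t',t]}\|A'\|_{H^{n+1}}$. The fractional Leibniz rule gives $\|u'\otimes u'\|_{W^{s,4/3}}\le C\|u'\|_4\|u'\|_{H^s}$. Every other product has a factor bounded by $M+Y$ in $H^n$. Since $1+\frac34+\frac18<2\alpha$, Duhamel's formula yields
\[
\|v'(t)\|_{H^{s+1/8}}\le C(t-t')^{-1/16}\|v'(t')\|_{H^s}+C(M+Y)\Big(Y+\sup_{[t',t]}\|v'\|_{H^s}\Big).
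\]
Iterating with $t'=t_0$ gives the $H^n$ bound, and thus existence up to $t_2$. Iterating $64$ times with $t-t'=\ell/64$ and $Y=0$ gives the last claim.
\end{proof}

\begin{Lemma}\label{return}
In Lemma \ref{stab} let $t_2=t_1$, and suppose $A'$ vanishes near $t_0$ and for $t\ge t_1-3\ell$. Let the smooth cutoff $\chi_1$ pass from $1$ to $0$ in $[t_1-2\ell,t_1-\ell]$. There is a smooth $a$, supported in that interval, such that
\[
z^+=\bar z+\cJ(\chi_1v',A'+a)\quad\text{is admissible},\qquad\|a\|_{C^1H^4}\les\ell^{-6}\kappa.
\]
\end{Lemma}
\begin{proof}
If $\nu=\eta$ take $a=0$. Otherwise,
\[
F^1[\bar z+\cJ(\chi_1v',A')]=\dot\chi_1v'+(\chi_1^2-\chi_1)\PP\dv(v'\otimes v').
\]
On $[t_1-2\ell,t_1-\ell]$, Lemma \ref{stab} and the equation give $\|v'\|_{C^1H^4}\les\ell^{-4}\kappa$. The displayed residual is therefore $\les\ell^{-6}\kappa$ in $C^1H^2$. Apply Lemma \ref{ell}.
\end{proof}

\subsection{Proof of Proposition \ref{glue}}
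Fix a bad interval $I=[t_0,t_1]$. Choose a smooth $\theta$-periodic $\gamma\ge0$ with integral $1$ over a period. We take it to be a rescaled bump on the middle third of each $[j\theta,(j+\varrho)\theta]$, so that $\gamma\le10/(\varrho\theta)$. Since $\int_{t'}^t\gamma\ge(t-t')/\theta-1$, for $f\ge0$ and constants $b_1,b_2\ge0$ we have
\begin{equation}\label{damp}
\dot f\le-\gamma f+\gamma b_1+b_2\quad\Longrightarrow\quad f(t)\le f(t_0)+b_1+3\theta b_2.
\end{equation}
Solve
\begin{equation}\label{nudge}
\partial_tz+\cL z+N(z,z)=-\gamma\big(z-\tilde z-(v',0)\big),\qquad z(t_0)=\bar z(t_0),
\end{equation}
where $v'=0$ in Case I and $v'=v-\bar v$ in Case II. Write $w=z-\tilde z=\cJ(w_v,w_A)$. Then \eqref{nudge} says that
\begin{equation}\label{Fz}
F[z]=-\gamma(w_v,w_A)\ \text{ in Case I},\qquad F[z]=-\gamma(0,w_A)\ \text{ in Case II}.
\end{equation}
Let $\Lambda=2^nK_0$ and $X=\Lambda\|u_{\le\Lambda}\|_\cA+\Lambda^2\|B_{\le\Lambda}\|_\cA$. Suppose that on some interval $[t_0,t_2]$
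\begin{equation}\label{boot}
\|w\|_2\le\la^\ep g,\qquad X\le\la^{3\ep}\Theta,\qquad\|\nabla z_{>\Lambda}\|_\cA\le1.
\end{equation}
These bounds are strict at $t_0$, and we shall improve all three. Until Step 5, suprema are over $[t_0,t_2]$.

\emph{Step 1: the difference.} In both cases,
\[
\partial_tw_A+\eta Lw_A+\gamma w_A=-F^2[\tilde z]-\PP\dv\big(Q^2(z)-Q^2(\tilde z)\big).
\]
In Case I, $w_v-w_A$ solves the same equation with $\nu$, $F^1-F^2$ and $Q^1-Q^2$. By \eqref{star}, \eqref{Q} and Duhamel's formula,
\begin{equation}\label{wstar}
\|w_A\|_*\le C_\alpha\theta\big(\sup\|F[\tilde z]\|_*+C\sup\|w\|_2\big),
\end{equation}
and in Case I the same holds for $w_v$. In particular $\|w_A\|_*\les\la^{-2\ep}g$ by \eqref{hyp2}. Splitting at frequency $K=\la^{\ep/2}$ gives
\[
\|w_A\|_{H^{1/2}}\le CK^3\|w_A\|_*+K^{-1/2}\|w\|_2\les g+\la^{-\ep/4}\|w\|_2.
\]
In Case II, Lemma \ref{stab} applies to $A'=p^2+w_A$. It gives $\|u\|_4\le E+1$ and $\|v'\|_2\les g+\la^{-\ep/4}\sup\|w\|_2$.

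By \eqref{hyp1}, $\|\nabla\tilde u\|_\cA+\|\nabla^2\tilde B\|_\cA\les\la^{2\ep}\Theta$. The energy estimate for $w$, with \eqref{tri} and \eqref{damp}, therefore yields
\[
\sup\|w\|_2\les\sup\|v'\|_2+\theta\la^{2\ep}\Theta\,(g+\sup\|w\|_2).
\]
Absorbing the terms with $w$, we conclude that
\begin{equation}\label{wg}
\|w\|_2\les g.
\end{equation}

\emph{Step 2: low frequencies.} By \eqref{boot}, $\Lambda\|u\|_\cA+\Lambda^2\|B\|_\cA\le X+2\Lambda$. Estimating each Fourier coefficient in \eqref{nudge},
\[
\dot X\le-\gamma X+\gamma\big(\Lambda\|\tilde u\|_\cA+\Lambda^2\|\tilde B\|_\cA+C\Lambda^{5/2}\|v'\|_2\big)+C(X+\Lambda)^2.
\]
The bracket and $X(t_0)$ are $\les\la^{2\ep}\Theta$; in Case II this uses $\Theta\ge\la^{5/2}$. Also $\theta(\la^{3\ep}\Theta)^2=\la^{2\ep}\Theta$. Hence $X\les\la^{2\ep}\Theta$ by \eqref{damp}.

\emph{Step 3: high frequencies.} Let $\tau(K)=\sup\|z_{>K}\|_2$ and $K_0\le K\le\Lambda$. Every term of $N(z_{\le K},z_{\le K})_{>K}$ has a factor of frequency above $K/2$. Together with \eqref{tri}, this gives
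\[
|\langle N(z,z),z_{>K}\rangle|\le CX\tau(K/2)\|z_{>K}\|_2.
\]
Since $\tilde z_{>K}=\bar z_{>K}$ and $\theta X\le\la^{-\ep}$, \eqref{damp} implies
\[
\tau(K)\le2M\la^{-n}+\sup\|v'_{>K}\|_2+C\la^{-\ep}\tau(K/2).
\]
In Case II we estimate $v_{>K}$ from $F^1[z]=0$. Discarding products of two factors of frequency at most $K/2$, we can write
\[
(u\otimes u)_{>K}=G_{>K},\quad(u\times B)_{>K}=f_{>K},\quad\|G\|_{4/3}+\|f\|_1\le C\tau(K/2).
\]
Duhamel's formula and Bernstein's inequality on dyadic blocks give
\[
\|v'_{>K}\|_2\le CM\la^{-n}+C\big(K^{-1}+K^{7/4-2\alpha}+K^{3/2-2\alpha}\big)\tau(K/2).
\]
The term $K^{-1}$ comes from $(\nu-\eta)LA$. As $\alpha\ge1$ here, in both cases $\tau(K)\le CM\la^{-n}+C\la^{-\ep}\tau(K/2)$. After $n$ iterations, $\tau(\Lambda)\les\la^{-\ep n}$.

\emph{Step 4: higher norms.} We have $\|\nabla z\|_\cA+\gamma\le\la^5$. The right side of \eqref{nudge} is bounded in $H^s$ by $C\gamma(\|z\|_{H^s}+M+K_0^s)$. Lemma \ref{local} and interpolation give
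\[
\|z\|_{H^s}\le\la^{C_s'},\qquad3\le s\le n,
\]
with $C'_s$ depending only on $s,\alpha$. If $n$ is large compared with $C_4'/\ep$, then
\[
\|\nabla z_{>\Lambda}\|_\cA\le C\|z_{>\Lambda}\|_{H^3}\le C\tau(\Lambda)^{1/4}\|z\|_{H^4}^{3/4}\le1/2.
\]
All of \eqref{boot} is now improved. So $z$ exists on $I$, and the estimates hold there. By uniqueness, $z=\bar z$ on $[t_0,t_0+1/(2M)]$.

\emph{Step 5: return to $\bar z$.} Choose $I'=[t_*,t_1]$ with $t_*\in\theta\Z$ and $5\ell\le|I'|\le6\ell$. On $I'$ the field $\tilde z=\bar z$ is an exact solution. Let $\chi$ pass from $1$ to $0$ in $[t_1-4\ell,t_1-3\ell]$.

In Case I set $z^+=\tilde z+\chi w$. On $I'$,
\begin{equation}\label{land}
F[z^+]=\chi F[z]+\dot\chi(w_v,w_A)+\PP\dv\big(Q(z^+)-Q(\bar z)-\chi(Q(z)-Q(\bar z))\big).
\end{equation}
In Case II take $z^+$ from Lemma \ref{return} with $A'=p^2+\chi w_A$, so that $\kappa\les g$. Then $F^1[z^+]=0$, and the second component of \eqref{land} holds with the extra term $\partial_ta+\eta La$.

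In both cases $z^+=z$ for $t\le t_1-4\ell$, and $z^+=\bar z$ for $t\ge t_1-\ell$. Also $\|z^+-\tilde z\|_2\les\ell^{-6}g$. Now \eqref{gout} follows from \eqref{Fz}, \eqref{wstar}, \eqref{wg} and \eqref{land}. The $L^4$ bound follows from Lemmas \ref{stab} and \ref{return}.

The new bad intervals are $I'$ and those $[j\theta,(j+\varrho)\theta]$ that lie in $[t_0,t_*]$. The residual is supported in them, and vanishes within $\varrho\theta/3$ of their endpoints.

It remains to bound the size by a power of $\la$. Step 4 and Lemmas \ref{ell} and \ref{stab} bound $z^+$ in $H^n$. By \eqref{res}, $\partial_t(\bar v,\bar A)$ is bounded in $H^{n/2}$. By \eqref{hyp2}, $\partial_tp$ is bounded in $L^2$, and hence in $H^{n/2}$ because $p=p_{\le K_0}$. So \eqref{nudge} bounds $(w_v,w_A)$, and then $F[z]$, in $C^1H^{n/2}$. The remaining terms on $I'$ are differentiated using the equations and Lemma \ref{ell}. At most two time derivatives occur, and each costs at most four space derivatives. This is allowed since $n\ge40$.\qed

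\section{Convex integration step: the perturbation}
In this section and the next we prove Proposition \ref{ci}. The index $m$ takes the values $1,2$ in Case I, and only the value $2$ in Case II. Fix a smooth $\vartheta:[0,\infty)\to[0,1]$ that equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$.

\subsection{Intermittent jets}
\begin{Lemma}\label{geo}
There are unit vectors $\xi_1,\dots,\xi_6$ and linear forms $l_j$ with $l_j(\Id)>0$ such that $R=\sum_jl_j(R)\,\xi_j\otimes\xi_j$ for all symmetric $R$, and $|k\cdot\xi_j|\ge C^{-1}|k|^{-2}$ for all $k\in\Z^3\setminus\{0\}$.
\end{Lemma}
The proof is in Appendix \ref{app}. Fix $m$ and $\xi=\xi_j$, and put
\[
\sigma=\lfloor g\la^{(3+2m-4\bar\alpha)/3}\rfloor,\qquad V=\frac{\sigma^3}{(2\pi\la)^3g},\qquad\cN=M'V^{-1/2},\qquad\mu=\la^{m-1}\cN.
\]
The number $M'$, with $1\le M'\les1$, is chosen below. From \eqref{par},
\begin{equation}\label{sizes}
\la^\ep/2\le\sigma\le\la g,\qquad\Theta\la^{-m}\le V^{-1/2}\le\cN\les\Theta\la^{-m},\qquad\mu\ge\la^{2\bar\alpha-1}/g.
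\end{equation}
In Case I, $c\le1/3$ and $\bar\alpha\ge1$. In Case II, $c\le7/15$ and $\bar\alpha\ge7/5$. In both, $c(2\bar\alpha+1)\le2\bar\alpha-1$, so
\begin{equation}\label{mu}
g^{-3}\mu^{-1}\le g^{-2\bar\alpha-1}\mu^{-1}\le g.
\end{equation}

A \emph{profile} is a smooth function $f(t,x,\zeta,y)$, with $\zeta\in\mathbb R$ and $y\in\xi^\perp\simeq\mathbb R^2$, supported in $(\zeta,y)\in[-1,1]^3$. We require its derivatives in $(x,\zeta,y)$ to be $\les1$, up to the orders used below, which never exceed $n/3$. Let $\mathsf Dx=(\la g\,x\cdot\xi,\ \la(x-(x\cdot\xi)\xi))$, and define
\[
[f](t,x)=\sum_{x'\in(2\pi/\sigma)\Z^3}f\big(t,x,\mathsf D(x-\mu t\xi-x')\big).
\]
The summands have disjoint supports, even if the support in $y$ is enlarged to $|y|\le1/g$. If $f=f(\zeta,y)$, the mean of $[f]$ is $V\int f$. The chain rule reads
\begin{equation}\label{chain}
\nabla[f]=[\la\nabla_yf+\la g\,\xi\,\partial_\zeta f+\nabla_xf],\qquad\partial_t[f]=[\partial_tf-\mu\la g\,\partial_\zeta f].
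\end{equation}

\begin{Lemma}\label{br}
Let $f$ be a profile.
\begin{enumerate}
\item[(a)] $\|\nabla^j[f]\|_r\les\la^jV^{1/r}$ and $\|[f]\|_\cA\les1$.
\item[(b)] If $f$ is vector valued and $\int f\,dy=0$, then $[f]=\la^{-1}(\dv[G]-[\dv_xG])$ for a matrix valued profile $G$.
\item[(c)] If $f=f_0(t,x,\zeta)\phi(y)$ is scalar, with $\phi$ fixed, then $\|(\Id-\PP)([f]\xi)\|_2\les gV^{1/2}$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(a) The first bound follows from \eqref{chain}. Let $\hat f$ be the Fourier transform in $(\zeta,y)$. Poisson summation gives
\[
[f]=V\sum_{k\in\sigma\Z^3}\hat f(t,x,\mathsf D^{-T}k)\,e^{ik\cdot(x-\mu t\xi)}.
\]
We have $\|\hat f(t,\cdot,\omega)\|_\cA\les(1+|\omega|)^{-4}$. The points $\mathsf D^{-T}k$ form a lattice of covolume $(2\pi)^3V$. Its cells have bounded diameter because $\sigma\le\la g$. Comparing the sum with an integral proves the second bound.

(b) Write $f=\dv_yG$, with $G$ a profile and $G\xi=0$, and use \eqref{chain}.

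(c) Let $Y=\vartheta(2g|y|)\nabla_y\Delta_y^{-1}\phi$. Since $|\nabla_y\Delta_y^{-1}\phi|\le C/(1+|y|)$,
\[
\|Y\|_{L^2(\mathbb R^2)}^2\le C\log\la,\qquad\|\phi-\dv_yY\|_{L^2(\mathbb R^2)}\le Cg.
\]
By \eqref{chain}, $[f]\xi$ differs from $\la^{-1}\curl[f_0\,\xi\times Y]$ by $\les gV^{1/2}$ in $L^2$. Finally, $\PP$ fixes curls.
\end{proof}

Fix smooth radial functions $\phi_1,\phi_2$ with disjoint supports in $\{0<|y|<1\}$, and $\psi\in C_c^\infty(-1,1)$, such that
\[
\int\phi_1=0,\qquad\int\phi_1^2=\int\phi_2=\int\psi^2=1.
\]
Put $c_1=\int\phi_2^2$ and $c_2=\frac12\int|\nabla\phi_2|^2$. Given an amplitude $a(t,x)$, let $s=a\,\psi(\zeta)/M'$. Here $M'$ is a fixed multiple of $1+\sup|a|$, so large that $(1+c_1)s^2\le1/2$. For $m=1$ define
\[
\mathsf p=\mathsf w=\big(s\sqrt{1-c_1s^2}\,\phi_1+s^2\phi_2\big)\xi,\qquad\mathsf q=0.
\]
For $m=2$ define
\begin{gather*}
\mathsf p=s\sqrt{1+c_2s^2}\;\xi\times\nabla_y\Delta_y^{-1}\phi_1+s^2\phi_2\,\xi,\qquad\mathsf q=s^4\int_{|y|}^\infty\phi_2'(r)^2\frac{dr}r,\\
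\mathsf w=\nabla_y\times\mathsf p=s\sqrt{1+c_2s^2}\,\phi_1\xi+s^2\nabla\phi_2\times\xi.
\end{gather*}
The field $\nabla_y\Delta_y^{-1}\phi_1$ is odd and supported in the unit disc, since $\phi_1$ is radial with mean zero. For both values of $m$, the tensor $\mathsf T=\mathsf w\otimes\mathsf w-\mathsf q\,\Id$ satisfies
\begin{equation}\label{prof}
\dv_y\mathsf T=0,\qquad\int\mathsf T\,dy=s^2\xi\otimes\xi,\qquad\int\mathsf p\,dy=s^2\xi.
\end{equation}
For $m=1$ this is immediate. For $m=2$, the azimuthal field $\mathsf b=s^2\nabla\phi_2\times\xi$ satisfies
\[
\dv_y(\mathsf b\otimes\mathsf b)=\nabla_y\mathsf q,\qquad\int\mathsf b\otimes\mathsf b\,dy=c_2s^4(\Id-\xi\otimes\xi).
\]
Together with $\int\mathsf q\,dy=c_2s^4$, this gives \eqref{prof}.

The jet is $P=\mu^{-1}\cN^2[\mathsf p]$. It carries the density
\[
\rho=V^{-1}[\psi^2\phi_2]=\sum_{k\in\sigma\Z^3}\rho_ke^{ik\cdot(x-\mu t\xi)},\qquad\rho_0=1,\quad|\rho_k|\le C.
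\]
To average the low modes of $\rho$ in time, put
\[
\Gamma=\sum_{k\ne0}\frac{\vartheta(g|k|)\rho_k}{i\mu\,k\cdot\xi}e^{ik\cdot(x-\mu t\xi)},\qquad\text{so that}\quad\partial_t\Gamma=1-\vartheta(g|\nabla|)\rho.
\]
By Lemma \ref{geo}, the numbers $k\cdot\xi$ with $|k|\le2/g$ are separated by $g^2/C$. Hence $\sum_{0<|k|\le2/g}|k\cdot\xi|^{-1}\les g^{-2}$, and \eqref{mu} gives
\begin{equation}\label{Gam}
g^{-1}\|\Gamma\|_\cA+\||\nabla|^{2\bar\alpha-1}\Gamma\|_\cA\les g.
\end{equation}

\subsection{The perturbation}
Let $0\le\chi(t)\le1$ be smooth, equal to $1$ on the time support of $R$ and supported within $1/(2M)$ of it, with $|\dot\chi|\le CM$. For a large absolute constant $C_2$ define
\[
a_{m,j}=\chi\cdot\Big(l_j\big(C_2(\delta^2+|R^m|^2)^{1/2}\,\Id-R^m\big)\Big)^{1/2}.
\]
These functions are smooth, and $\|a_{m,j}\|_{C^1_tC_x^{n/2-2}}\les1$. With an absolute constant $C$,
\begin{equation}\label{amp}
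\|a_{m,j}\|_2^2\le C\delta,\qquad\PP\dv\Big(R^m+\sum_ja_{m,j}^2\,\xi_j\otimes\xi_j\Big)=0.
\end{equation}
Choose smooth $1$-periodic functions $\varphi_{m,j}$ with disjoint supports and $\int_0^1\varphi_{m,j}^2=1$. Let $\Phi_{m,j}(t)=\int_0^t(\varphi_{m,j}^2-1)$. For each $(m,j)$ form the jet with direction $\xi=\xi_j$ and amplitude $a=\varphi_{m,j}(t/g)a_{m,j}$. With $\partial_\xi=\xi\cdot\nabla_x$, set
\begin{gather*}
p_{m,j}=\PP\big(P+\partial_\xi(a^2)\Gamma\xi\big),\qquad\hat p^m=-g\sum_j\Phi_{m,j}(t/g)\,\PP\dv(a_{m,j}^2\xi_j\otimes\xi_j),\\
p^m=\hat p^m+\sum_jp_{m,j}.
\end{gather*}
The frequency truncation is postponed to the end of Section \ref{sec5}. We have $\|\hat p\|_{H^6}\les g$. At each time at most one $p_{m,j}$ is nonzero.

Let $z'=(u',B')$ be the contribution of that $p_{m,j}$ to $\cJ p$, and put $W=\cN[\mathsf w]$. Lemma \ref{br}(c) for $m=1$, and \eqref{chain} for $m=2$, together with \eqref{Gam}, give
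\begin{equation}\label{struct}
\begin{aligned}
m=1:&\qquad\|u'-W\|_2\les g,\qquad B'=0;\\
m=2:&\qquad\|B'-W\|_2\les g,\qquad\|u'\|_{H^{1/2}}\les\la^{-1/2}+g\les g.
\end{aligned}
\end{equation}
Lemma \ref{br}(a) and \eqref{sizes} give
\begin{equation}\label{struct2}
\|z'\|_\cA+\|W\|_\cA\les\Theta\la^{-m},\qquad\|z'\|_2\les1,\qquad\|z'\|_1\les V^{1/2}+g\les g.
\end{equation}
This proves \eqref{hyp1}.

Finally, $|W|^2\le Ca^2V^{-1}[\mathbf 1_{[-1,1]^3}]$. The function $V^{-1}[\mathbf 1_{[-1,1]^3}]$ is $2\pi/\sigma$-periodic with mean $8$. Freezing $a^2$ on each period cell, we obtain, with absolute constants,
\[
\|W\|_2^2\le C\|a\|_2^2+C\sigma^{-1}\|\nabla(a^2)\|_\infty\le C\delta.
\]
Thus $\|\cJ p\|_2\le\frac14C_0\delta^{1/2}$ for an absolute constant $C_0$.

\section{Convex integration step: the Reynolds stress}\label{sec5}
Call a field \emph{$m$-small} if it equals $\PP(\dv G+f)$ with
\[
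\|G\|_1+\|f\|_1\les g,\qquad\|G\|_2+\|f\|_2\les g\Theta\la^{-m}.
\]
A $2$-small field is $1$-small, and $g\Theta\la^{-2}\ge1$. For a profile $f$ of a jet of type $m$, the function $g\cN^2[f]$ obeys these two bounds. We show that $S^1$ is $1$-small and $S^2$ is $2$-small.

Let $\hat z=\bar z+\cJ\hat p$. By \eqref{amp} and the definition of $\Phi_{m,j}$,
\begin{equation}\label{slow}
F^m[\hat z]-F^m[\bar z]+\PP\dv R^m=-\sum_j\varphi_{m,j}^2(t/g)\,\PP\big(\partial_{\xi_j}(a_{m,j}^2)\xi_j\big)
\end{equation}
up to a field that is $\les g$ in $L^2$. Now fix a time and the jet $(m,j)$ active at that time.

\emph{Oscillation error.} We have $\cN^2[\partial_\xi(s^2)\phi_2]=\partial_\xi(a^2)\rho$. By \eqref{chain} and $\dv_y\mathsf T=0$,
\begin{align*}
&\partial_tp_{m,j}+\PP\dv(W\otimes W)-\PP(\partial_\xi(a^2)\xi)\\
&\quad=\cN^2\,\PP\Big(\mu^{-1}[\partial_t\mathsf p]+\la g[\partial_\zeta(\mathsf T\xi-\mathsf p)]+[\dv_x\mathsf T-\partial_\xi(s^2)\phi_2\xi]\Big)\\
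&\qquad+\PP\Big(\partial_\xi(a^2)\big(\rho-\vartheta(g|\nabla|)\rho\big)\xi+\partial_t\partial_\xi(a^2)\,\Gamma\xi\Big).
\end{align*}
Each of the five terms on the right is $m$-small. For the first, $g\,\partial_t\mathsf p$ is a profile and \eqref{mu} applies. In the second and third the profiles have mean zero in $y$ by \eqref{prof}, so Lemma \ref{br}(b) gains $\la^{-1}$. For the fourth, write
\[
\rho-\vartheta(g|\nabla|)\rho=\dv Y,\qquad Y=\nabla\Delta^{-1}(1-\vartheta(g|\nabla|))\rho.
\]
Then $\|Y\|_r\le Cg\|\rho\|_r\le CgV^{1/r-1}$ for $r=1,2$, and we use the product rule. The fifth is covered by \eqref{Gam}. Thus the jet cancels the right side of \eqref{slow}, up to an $m$-small field.

\emph{Dissipative error.} We have $LP=\dv G$ with $G=-\nabla(-\Delta)^{\alpha-1}P$. Since $0<2\alpha-1<3$, a dyadic decomposition gives, for $r=1,2$,
\[
\|G\|_r\le C\la^{2\alpha-1}\big(\|P\|_r+\la^{-3}\|\nabla^3P\|_r\big)\les\la^{2\alpha-1}\mu^{-1}\cN^2V^{1/r}\le g\cN^2V^{1/r}.
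\]
With \eqref{Gam}, this shows that $Lp_{m,j}$ is $m$-small. It enters $F^m$, and for $m=2$ also $F^1$.

\emph{Remaining quadratic errors.} Consider $Q(\hat z+z')-Q(\hat z)$, without the term $W\otimes W$ in $Q^m$. By \eqref{struct2}, products of $\hat z$ with $z'$ are $\les g$ in $L^1$ and $\les1$ in $L^2$. They give $2$-small errors. By \eqref{struct}, every other product has one factor $\les g$ in $L^2$. Its second factor is $\les1$ in $L^2$ and $\les\Theta\la^{-m}$ in $L^\infty$. These products give $m$-small errors. When $m=1$ none of them occurs in $Q^2$, because $B'=0$.

So $S^1$ is $1$-small and $S^2$ is $2$-small. It follows that $\|(\cJ S)_{\le K_0}\|_2\les\la^{2\ep}g\Theta$. From \eqref{chain} we also have the rough bounds
\[
\|p\|_{C^1H^j}+\|\cJ S\|_{H^j}\les\la^{j+10},\qquad0\le j\le n/4.
\]
For large $n$ they imply $\|p_{>K_0}\|_{C^1H^5}+\|(\cJ S)_{>K_0}\|_2\le\la^{-20}$. With \eqref{log}, this proves \eqref{S}. It also shows that replacing $p$ by $p_{\le K_0}$ preserves all the estimates. Proposition \ref{ci} is proved.\qed

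\section{The critical exponent}
\subsection{Logarithmically concentrated perturbations}
Put $(\nu_1,\varsigma_1)=(\nu,1)$ and $(\nu_2,\varsigma_2)=(\eta,-1)$.

\begin{Lemma}\label{crit}
Let $m\in\{1,2\}$ and $2\alpha=m+3/2$. Let $h(t,x)\ge0$ be smooth, $\xi$ a unit vector and $\kappa>0$. There is a smooth $p=\PP p$, vanishing whenever $h(t,\cdot)=0$, with the following properties. If $w=p$ for $m=1$ and $w=\curl p$ for $m=2$, then
\begin{gather*}
\|w\|_2^2\le3\|h\|_1+\kappa,\qquad\|w\|_1+\|w\|_{H^{-1}}\le\kappa,\\
\|\partial_tp+\nu_mLp+\PP\dv(w\otimes w-\varsigma_mh\,\xi\otimes\xi)\|_*\le\kappa.
\end{gather*}
\end{Lemma}
\begin{proof}
We shall take $p=-\nu_m^{-1}L^{-1}\PP\dv G$ for a symmetric $G$. Then $w=\cK G$, where $\cK$ is a multiplier of order $-3/2$ that annihilates multiples of $\Id$. Its symbol satisfies $\hat\cK(k)(\xi\otimes\xi)=|k|^{-3/2}U(k/|k|)$, where
\[
U(\omega)=\begin{cases}-i\nu^{-1}(\omega\cdot\xi)\big(\xi-(\omega\cdot\xi)\omega\big),&m=1,\\ \eta^{-1}(\omega\cdot\xi)\,\omega\times\xi,&m=2.\end{cases}
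\]
The spherical averages of $(\omega\cdot\xi)^2$, $(\omega\cdot\xi)^4$ and $(\omega\cdot\xi)^6$ are $\frac13$, $\frac15$ and $\frac17$. So the average of $\nu_m^2U\otimes\bar U$ has trace $\frac2{15}$. Its $\xi\xi$ entry is $\frac8{105}$ for $m=1$ and $0$ for $m=2$. By axial symmetry,
\begin{equation}\label{sph}
\int_{\mathbb S^2}U\otimes\bar U=c'\,\Id+\varsigma_mc_0\,\xi\otimes\xi,\qquad\int_{\mathbb S^2}|U|^2\le3c_0,
\end{equation}
with $c_0=4\pi/(21\nu^2)$ for $m=1$ and $c_0=4\pi/(15\eta^2)$ for $m=2$.

Let $\sigma$ be a large integer. For a finite sum $G=\sum_{k\ne0}b_k(x)e^{i\sigma k\cdot x}$ and $s\in\{\frac32,\frac52\}$,
\begin{equation}\label{osc}
\begin{gathered}
\|G\|_{H^{-s}}^2\le C\sum_k|\sigma k|^{-2s}\|b_k\|_{C^6}^2,\\
\Big\|\cK G-\sum_k\hat\cK(\sigma k)b_ke^{i\sigma k\cdot x}\Big\|_2^2\le C\sum_k|\sigma k|^{-5}\|b_k\|_{C^6}^2.
\end{gathered}
\end{equation}
To see this, expand $b_k$ in modes $e^{il\cdot x}$. For fixed $l$ use orthogonality in $k$ and
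\[
\langle\sigma k+l\rangle^{-s}\le C\langle l\rangle^s|\sigma k|^{-s},\qquad|\hat\cK(\sigma k+l)-\hat\cK(\sigma k)|\le C\langle l\rangle^{5/2}|\sigma k|^{-5/2}.
\]
Then sum over $l$.

Fix a large $H$, and define for $r\ge0$
\[
f(t,x,r)=\frac{\vartheta(r/H)\,h}{1+c_0hr},\qquad D(t,x,r)=c_0\int_r^\infty f^2\,dr'-f.
\]
Without the cutoff, $f$ would solve $\partial_rf=-c_0f^2$. Hence $\partial_rD$ is supported in $[H,2H]$, and $|\partial_rD|\le CH^{-2}$. Also $f|_{r=0}=h$ and $c_0\int_0^\infty f^2\le h$. We suppress $(t,x)$ below. Put $r_k=\sigma^{-3}\log|k|$ for $|k|\ge1$, and $r_0=0$. Let
\[
Z(k)=f(r_k)|k|^{-3/2}U(k/|k|),\qquad Z(0)=0,
\]
and define the real fields
\[
G_0=\varsigma_m\sum_{k\ne0}f(r_k)e^{i\sigma k\cdot x}\,\xi\otimes\xi,\qquad w_0=\varsigma_m\sigma^{-3/2}\sum_kZ(k)e^{i\sigma k\cdot x}.
\]
From now on $\sigma\to\infty$ with $H$ fixed. The symbol $O(\cdot)$ refers to the $C^1_tC^6_x$ norm, uniformly in $k$ and $\sigma$. By \eqref{osc}, $\|\cK G_0-w_0\|_2\to0$.

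We have
\[
w_0\otimes w_0=\sum_kb_ke^{i\sigma k\cdot x},\qquad b_k=\sigma^{-3}\sum_lZ(l)\otimes Z(k-l).
\]
Here $Z(l)=O(|l|^{-3/2})$ and $\nabla_lZ(l)=O(|l|^{-5/2})$. The terms with $|l|\le2|k|$ contribute $O(1)$ to the sum over $l$. In the others, replacing $Z(k-l)$ by $Z(-l)=\overline{Z(l)}$ costs $O(\sum_{|l|>2|k|}|k||l|^{-4})=O(1)$. Replacing the resulting sum by the integral over $|l|>\max(1,|k|)$ also costs $O(1)$. Polar coordinates and \eqref{sph} give
\begin{equation}\label{bk}
b_k=(c'\,\Id+\varsigma_mc_0\,\xi\otimes\xi)\int_{r_k}^\infty f^2\,dr+O(\sigma^{-3}).
\end{equation}
By \eqref{osc}, the terms with $k\ne0$ contribute $o(1)$ to the mean. Thus $\|w_0\|_2^2\le3\|h\|_1+o(1)$.

Next define
\[
G_2=-\varsigma_m\,\xi\otimes\xi\int_H^{2H}\partial_rD(r)\sum_k\vartheta\big(|k|e^{-\sigma^3r}\big)e^{i\sigma k\cdot x}\,dr.
\]
The inner sum is uniformly bounded in $L^1$ by Poisson summation. So $\|G_2\|_1\le C/H$, with $C$ independent of $H$ and $\sigma$. The function $r\mapsto\vartheta(|k|e^{-\sigma^3r})$ differs from $\mathbf 1_{r\ge r_k}$ on a set of length at most $\sigma^{-3}$. Hence the coefficient of $e^{i\sigma k\cdot x}$ in $G_2$ is $\varsigma_mD(r_k)\,\xi\otimes\xi+O(\sigma^{-3})$.

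Since $c_0\int_r^\infty f^2=f+D$, \eqref{bk} now yields
\begin{equation}\label{ww}
w_0\otimes w_0=\pi_0\,\Id+\varsigma_mh\,\xi\otimes\xi+G_0+G_1+G_2+O(\sigma^{-3}),
\end{equation}
where $\pi_0$ is scalar and
\[
G_1=\sum_{0<|k|\le2\exp(2H\sigma^3)}b_k'\,e^{i\sigma k\cdot x},\qquad b_k'=O(\sigma^{-3}).
\]
The field $G_1$ is real and symmetric, and vanishes where $h$ does. By \eqref{osc}, $\|\cK G_1\|_2^2\le C_H\sigma^{-9}\sigma^3\to0$.

Take $G=G_0+G_1$. Then $\|w-w_0\|_2\to0$, and \eqref{osc} gives $\|w\|_{H^{-1}}+\|\partial_tw\|_{H^{-1}}\to0$. In particular $\|\partial_tp\|_*\to0$. By \eqref{ww}, $G+\pi_0\Id$ is bounded in $L^1$, so $w$ is bounded in $W^{1,1}$. Since $w\to0$ in $H^{-1}$, it follows that $\|w\|_1\to0$. Finally,
\[
\nu_mLp+\PP\dv(w\otimes w-\varsigma_mh\,\xi\otimes\xi)=\PP\dv\big(w\otimes w-w_0\otimes w_0+G_2+O(\sigma^{-3})\big).
\]
Choose $H$ large, and then $\sigma$ large.
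\end{proof}

\subsection{Proof of the existence statement in Theorem \ref{main}(ii)}
Let $\alpha=\alpha_*$, and choose the case and $z_0$ as in Section \ref{start}. This covers Theorem \ref{second} too.

Let $\bar z$ be an approximate solution of some size, with $\sup_t\|F[\bar z]\|_*<\delta$, and let $\kappa>0$. We claim that there is an approximate solution $\tilde z$ with the same bad intervals, equal to $\bar z$ outside them, such that
\begin{equation}\label{soft}
\|\tilde z-\bar z\|_2\le C\delta^{1/2},\qquad\|F[\tilde z]\|_*\le\kappa,
\end{equation}
where $C$ is absolute.

By a partition of unity in time, $F[\bar z]=\PP\dv R$ with $R$ smooth and symmetric and $\|R\|_1\le\delta$. We may take $R$ compactly supported in the interiors of the bad intervals. Let $m=1$ in Case I and $m=2$ in Case II. Applying the construction in \eqref{amp} to $\varsigma_mR^m$, we write
\[
F^m[\bar z]=-\varsigma_m\sum_j\PP\dv(h_j\,\xi_j\otimes\xi_j),\qquad h_j\ge0,\quad\|h_j\|_1\le C\delta.
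\]
Add the six perturbations from Lemma \ref{crit} one after another, to $v$ if $m=1$ and to $A$ if $m=2$. Their products with the previous field are arbitrarily small in $L^1$. When $m=2$, so is $p\times w$. Hence $\|F^m\|_*$ becomes arbitrarily small.

In Case I, $F^2$ has changed by an arbitrarily small amount. Apply Proposition \ref{ci} to the stress $(0,R^2)$, with the parameters of Case II and with $M,\la$ large. This is allowed since $5/4<7/4$, and it gives \eqref{soft}.

In Case II, the total perturbation $A'$ satisfies $\|A'\|_{H^1}\le C\delta^{1/2}$, while $\|A'\|_{H^{1/2}}$ is arbitrarily small. Fix $E,M,\la$ for $\bar z$ and the $h_j$ before choosing $A'$. Lemmas \ref{stab} and \ref{return} then restore admissibility. They change the field in $L^2$, and $F^2$ in $\|\cdot\|_*$, by arbitrarily small amounts. This proves \eqref{soft}.

Given $z_q$, apply \eqref{soft}, and then apply Proposition \ref{glue} to the result with
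\[
p=0,\qquad g=\la^{-1/3},\qquad\Theta=\la^3,\qquad\varrho=2^{-q-1}.
\]
Take $\kappa$ small and then $\la$ large. We obtain $z_{q+1}$ with $\sup_t\|F[z_{q+1}]\|_*<4^{-q-1}$, and with bad intervals of total length at most $2^{-q}T$. Moreover $\|z_{q+1}-z_q\|_2\le C2^{-q}$ for $q\ge1$. The limit in $C([0,T];L^2)$ is a weak solution joining $z^{(1)}$ to $z^{(2)}$. Its singular set lies in every $\bigcup\mathscr B_q$, so it has measure zero.\qed

\section{Sharpness of the exponents}
The next lemma uses the splitting into small and bounded parts familiar from \cite{FLT}. We combine it with a frequency cutoff adapted to a covering of the singular set.

\begin{Lemma}\label{rig}
Let $m\in\{1,2\}$ and $2\alpha\ge m+3/2$. Let $w,Z\in C([0,T];L^2)$, with $w$ of mean zero, satisfy
\[
\partial_tw+\cL w=\mathcal D(Z\otimes w),\qquad w(0)=0.
\]
Here $\cL$ is diagonal with entries $\nu L$ or $\eta L$, and $\mathcal D$ is a multiplier with symbol bounded by $C|k|^m$. If $2\alpha=m+3/2$, assume in addition one of the following:
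\begin{enumerate}
\item[(a)] $w\in L^\infty(0,T;H^\beta)$ for some $\beta>0$;
\item[(b)] $w$ is smooth outside a compact set of times $\Sigma$ with $\dim_H\Sigma<1$.
\end{enumerate}
Then $w=0$.
\end{Lemma}
\begin{proof}
For $j\ge0$ let $\Delta_j$ project onto $2^j\le|k|<2^{j+1}$, and put $w_j=\|\Delta_jw\|_2$. With $\nu_0=\min(\nu,\eta)$,
\begin{equation}\label{wj}
\dot w_j+\nu_02^{2\alpha j}w_j\le C2^{mj}\|\Delta_j(Z\otimes w)\|_2.
\end{equation}
By Bernstein's inequality the right side is at most $C2^{(m+3/2)j}$. So (a) is automatic when $2\alpha>m+3/2$.

Choose $s\in(0,1)$ with $s<\beta$ under (a), or with $1-\frac s{2\alpha}>\dim_H\Sigma$ under (b). Let $\kappa>0$. Under (b), cover $\Sigma$ by finitely many disjoint relatively open intervals $I_i$ with $\sum|I_i|^{1-s/(2\alpha)}\le\kappa$. Under (a), take no intervals. Let $U_j$ be the union of those $I_i$ with $2^{2\alpha j}|I_i|>1$, and put
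\[
Y(t)=\sum_j2^{sj}\int_{[0,t]\setminus U_j}w_j\,dt'.
\]
Under (a) this is finite. Under (b) it is finite because $w$ is smooth on the compact complement of $\bigcup I_i$, and only finitely many $j$ contribute on each $I_i$.

Bernstein's inequality, applied to the product or to its second factor, gives
\[
\|\Delta_j(Z_0\otimes\Delta_lw)\|_2\le C2^{\frac32\min(j,l)}\|Z_0\|_2\,w_l.
\]
By continuity in time we can split $Z=Z_0+Z_1$, with $\sup_t\|Z_0\|_2\le\ep_0$ and $Z_1$ bounded. At a time $t'$ let $\mathcal S=\{j:t'\notin U_j\}$. We use the last inequality for $l\in\mathcal S$, and bound the product of $Z_0$ with the rest of $w$ in $L^1$. This gives
\begin{multline*}
\sum_{j\in\mathcal S}2^{(s-3/2)j}\|\Delta_j(Z\otimes w)\|_2\\
\le C\ep_0\sum_{l\in\mathcal S}2^{sl}w_l+C\|Z_1\|_\infty\|w\|_2+C\sum_i|I_i|^{-s/(2\alpha)}\mathbf 1_{I_i}(t').
\end{multline*}
Multiply \eqref{wj} by $2^{(s-2\alpha)j}$, integrate over $[0,t]\setminus U_j$, and sum in $j$. The boundary terms at the right endpoint of $I_i$ add up to at most
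\[
C\sum_{2^{2\alpha j}|I_i|>1}2^{(s-2\alpha)j}\le C|I_i|^{1-s/(2\alpha)}.
\]
For a small $\ep_0$ independent of $\kappa$, we obtain
\[
\sum_{j:\,t\notin U_j}2^{(s-2\alpha)j}w_j(t)+\frac{\nu_0}2Y(t)\le C\kappa+C\int_0^t\|w\|_2\,dt'.
\]
For fixed $j$, the set $U_j$ is empty once $\kappa$ is small. Letting $\kappa\to0$ gives
\[
\sum_j2^{(s-2\alpha)j}w_j(t)+\frac{\nu_0}2\int_0^t\sum_j2^{sj}w_j\,dt'\le C\int_0^t\|w\|_2\,dt'.
\]
Now use $\|w\|_2\le\sum_jw_j$ and absorb the terms with large $j$ on the left. Gronwall's lemma gives $w=0$.
\end{proof}

\begin{proof}[End of the proofs of Theorems \ref{main} and \ref{second}]
Let $z$ be a weak solution. Let $U=e^{-\nu t}(\sin x_3,\cos x_3,0)$, so that $\curl U=U$. Then $(U,0)$ is a strong solution. When $\nu=\eta$, so is $(-U,U)$, and it satisfies $B+\curl u=0$.

Suppose $\nu=\eta$ and $\alpha\ge5/4$. Since $\dv(A\otimes A)+A\times B=\nabla|A|^2/2$, the equation $F^1[z]=0$ reads
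\[
\partial_tv+\nu Lv=-\PP\big(\dv(v\otimes u-A\otimes v)-v\times B\big).
\]
This has the form in Lemma \ref{rig} with $m=1$. Hence $z(0)=0$ implies $v\equiv0$ if $\alpha>5/4$. The same holds for $\alpha=5/4$ if $z\in C([0,T];H^\beta)$ for some $\beta>0$, or if its singular set has Hausdorff dimension below one. Such a solution cannot join $0$ to $(U,0)$.

Suppose next that $\alpha\ge7/4$, with any $\nu,\eta$. The difference $w$ of two weak solutions $z,z'$ solves $\partial_tw+\cL w=-N(z+z',w)$. Lemma \ref{rig} with $m=2$ gives uniqueness for $\alpha>7/4$. For $\alpha=7/4$, take $z'=0$. A solution starting from zero then vanishes under either of the two additional assumptions. So it joins $0$ neither to $(U,0)$ nor to $(-U,U)$.

This proves all the negative statements. For $\alpha\le7/4$, the existence statements join $0$ to $(U,0)$ if $\nu\ne\eta$, and to $(-U,U)$ if $\nu=\eta$. Thus uniqueness fails for zero initial data.
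\end{proof}

\appendix
\section{}\label{app}
\begin{proof}[Proof of Lemma \ref{geo}]
Consider the six vectors $\xi=(e_i\pm e_j)/\sqrt2$, $i<j$. The matrices $\xi\otimes\xi$ form a basis of the symmetric matrices, and their sum is $2\,\Id$. After a small perturbation of the vectors they still form a basis, in which $\Id$ has positive coordinates.

The directions of the vectors $\omega=(n_1,2^{1/3}n_2,2^{2/3}n_3)$, with nonzero integers $n_i$, are dense in the sphere. For $k\in\Z^3\setminus\{0\}$, the number $k\cdot\omega$ is a nonzero algebraic integer of $\mathbb Q(2^{1/3})$. Its norm is a nonzero integer, and its other two conjugates have modulus at most $C|k|$. Hence $|k\cdot\omega|\ge C^{-1}|k|^{-2}$. Choose the $\xi_j$ among these directions.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AOT} A. Azouani, E. Olson, E. S. Titi, Continuous data assimilation using general interpolant observables, J. Nonlinear Sci. 24 (2014).
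\bibitem{BCK} E. Bru\`e, M. Colombo, A. Kumar, Flexibility of two-dimensional Euler flows with integrable vorticity, arXiv:2408.07934.
\bibitem{BCV} T. Buckmaster, M. Colombo, V. Vicol, Wild solutions of the Navier--Stokes equations whose singular sets in time have Hausdorff dimension strictly less than 1, J. Eur. Math. Soc. 24 (2022).
\bibitem{BV} T. Buckmaster, V. Vicol, Nonuniqueness of weak solutions to the Navier--Stokes equation, Ann. of Math. 189 (2019).
\bibitem{CDL} D. Chae, P. Degond, J.-G. Liu, Well-posedness for Hall-magnetohydrodynamics, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 31 (2014).
\bibitem{CWW} D. Chae, R. Wan, J. Wu, Local well-posedness for the Hall-MHD equations with fractional magnetic diffusion, J. Math. Fluid Mech. 17 (2015).
\bibitem{CH} A. Cheskidov, H. Hou, On non-uniqueness of mild solutions and stationary singular solutions to the Navier--Stokes equations, arXiv:2603.03666.
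\bibitem{CL} A. Cheskidov, X. Luo, Sharp nonuniqueness for the Navier--Stokes equations, Invent. Math. 229 (2022).
\bibitem{CL2} A. Cheskidov, X. Luo, $L^2$-critical nonuniqueness for the 2D Navier--Stokes equations, Ann. PDE 9 (2023).
\bibitem{D} M. Dai, Non-unique weak solutions in Leray--Hopf class of the 3D Hall-MHD system, arXiv:1812.11311.
\bibitem{DS} C. De Lellis, L. Sz\'ekelyhidi Jr., Dissipative continuous Euler flows, Invent. Math. 193 (2013).
\bibitem{F} M. Fujii, Sharp non-uniqueness for the Navier--Stokes equations in scaling critical spaces, arXiv:2602.19846.
\bibitem{FLT} G. Furioli, P. G. Lemari\'e-Rieusset, E. Terraneo, Unicit\'e dans $L^3(\mathbb R^3)$ et d'autres espaces fonctionnels limites pour Navier--Stokes, Rev. Mat. Iberoam. 16 (2000).
\bibitem{I} P. Isett, A proof of Onsager's conjecture, Ann. of Math. 188 (2018).
\bibitem{JO} I.-J. Jeong, S.-J. Oh, On the Cauchy problem for the Hall and electron magnetohydrodynamic equations without resistivity I, Ann. PDE 8 (2022).
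\bibitem{LZZ} Y. Li, Z. Zeng, D. Zhang, Sharp non-uniqueness of weak solutions to 3D magnetohydrodynamic equations, arXiv:2208.00624.
\bibitem{Li} J.-L. Lions, Quelques m\'ethodes de r\'esolution des probl\`emes aux limites non lin\'eaires, Dunod, 1969.
\bibitem{LT} T. Luo, E. S. Titi, Non-uniqueness of weak solutions to hyperviscous Navier--Stokes equations: on sharpness of J.-L. Lions exponent, Calc. Var. Partial Differential Equations 59 (2020).
\bibitem{NW} Q.-H. Nguyen, Z. Wang, Flexibility for the three-dimensional Navier--Stokes equations via moving Hill vortices, arXiv:2608.20068.
\bibitem{NS} W.-M. Ni, P. Sacks, Singular behavior in nonlinear parabolic equations, Trans. Amer. Math. Soc. 287 (1985).
\bibitem{PW} Y. Peng, H. Wang, Weak solutions to the Hall-MHD equations whose singular sets in time have Hausdorff dimension strictly less than 1, arXiv:2307.06587.
\bibitem{PWZ} Y. Peng, H. Wang, C. Zhang, Non-uniqueness of weak solutions to the 3D Hall-MHD equations on the plane, arXiv:2508.11193.
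\bibitem{Te} E. Terraneo, Non-uniqueness for a critical non-linear heat equation, Comm. Partial Differential Equations 27 (2002).
\bibitem{Tu} L. Turner, Hall effects on magnetic relaxation, IEEE Trans. Plasma Sci. 14 (1986).
\bibitem{2D} On uniqueness and non-uniqueness of weak solutions to the 2D Navier--Stokes equations with finite energy, arXiv:2612.35154.
\end{thebibliography}
\end{document}
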